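\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\fC{\mathfrak{C}}
\def\ba{\mathbf{a}}
\def\codim{\operatorname{codim}}
\def\dft{\operatorname{def}}
\def\hgt{\operatorname{ht}}
\def\sco{\operatorname{sc}}

\title{A closure theorem for Newton strata in Iwahori double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closures of the Newton strata in an arbitrary Iwahori double coset $IxI$ of a split loop group, outside a layer along Mazur's inequality whose width depends only on the root system. Outside this layer the closure of a stratum is the union of the strata below it. For a simple group and a fixed Newton point this proves the analogue of Grothendieck's specialization conjecture for all but finitely many $x$. Inside the layer the statement is false in general. The proof expands the double coset over alcove walks and produces deformations by moving folds.
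\end{abstract}

\section{Introduction}

The Newton stratification records how the isogeny class of a $p$-divisible group, or of a local shtuka, varies in a family. Grothendieck showed that Newton polygons move in only one direction under specialization, and conjectured in 1970 that every specialization allowed by this rule takes place. This was proved by Oort \cite{Oo}. The group theoretic form of the conjecture concerns a double coset $K\epsilon^\mu K$ in a loop group and its intersections $\cN_b$ with the $\sigma$-conjugacy classes $b$. It says that the closure of $\cN_b$ is the union of the $\cN_{b'}$ with $b'\le b$, and it was proved for split groups by Viehmann \cite{Vi}.

Much less is known about the Newton strata $\cN_b(x)$ in an Iwahori double coset $IxI$. Mili\'cevi\'c and Viehmann \cite[\S1]{MV} record the description of their closures as an unsolved problem. They prove that Grothendieck's rule holds under a condition on dimensions which forces the strata to be equidimensional. This condition is satisfied by the \emph{cordial} elements $x$, which are studied further in \cite{He2} and \cite{Sc}. In general the strata are not equidimensional \cite[\S5]{GH}, classes between two nonempty strata may be missing \cite{Be}, and Trentin--Viehmann \cite{TV} showed that the closure of a stratum need not be a union of strata.

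We prove that failures of Grothendieck's rule are confined to a boundary layer. Let $\mu$ be the dominant cocharacter of $x$, so that Mazur's inequality bounds the Newton points in $IxI$ by $\mu$. Theorem \ref{closure} gives a constant $C$, depending only on the root system, such that for \emph{every} $x$
$$
\overline{\cN_b(x)}=\bigcup_{b'\le b}\cN_{b'}(x)
\qquad\hbox{whenever}\qquad
\mu-\nu_b=\sum_j m_j\alpha_j^\vee\quad\hbox{with all $m_j\ge C$.}
$$

We work with alcove walks, as do Ram and Yip \cite{RY}. They expand a product of intertwiners one factor at a time, writing each factor in whichever of two forms suits the orientation of the next wall, and obtain a sum over folded alcove walks. We expand a product of double cosets in a similar way, with an orientation adapted to $b$. Each irreducible component of $\cN_b(x)$ then comes from one walk, and its dimension is read off from the number of folds (Theorem \ref{expansion}). We show that creating a fold, or moving a group of folds, deforms the whole component to a larger Newton point with exactly the expected gain in dimension. Purity supplies the Newton points in between.

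Several ingredients are older. The cells attached to positively folded walks go back to Gaussent--Littelmann \cite{GL} and Parkinson--Ram--Schwer \cite{PRS}. The orientations we use were introduced by G\"ortz--Haines--Kottwitz--Reuman \cite{GHKR} to compute dimensions of affine Deligne--Lusztig varieties, and root operators were applied to these dimensions in \cite{MST}. Our descent to Levi subgroups resembles the construction of crystal operators in \cite{BG}, and the combination of purity with a dimension count is that of \cite{Oo} and \cite{Vi}. The range in which $x$ is large compared with $b$ was singled out for dimensions in \cite[Conj.\ 9.5.1]{GHKR}, see also \cite{He2}. Dimensions of strata see only the largest components, while closure relations involve all of them.

We treat split groups in equal characteristic. We do not describe the closures inside the boundary layer, and we have not tried to optimize $C$.

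\section{Loop groups, Newton strata and alcove walks}

In this section we fix notation and state the known results on Newton strata that will be used. We then prove Theorem \ref{expansion}, which describes the irreducible components of the strata by alcove walks.

\subsection{Loop groups}

Let $k=\overline{\FF}_q$. Let $G$ be the group of $k((\epsilon))$-points of a split connected reductive group over $\FF_q$, with Frobenius $\sigma$ and split maximal torus $T$. Let $\fh_\ZZ$ be the cocharacter lattice, $R\supseteq R^+$ the roots and positive roots, $\alpha_j$ the simple roots, $N=|R^+|$, and $\rho=\frac12\sum_{\alpha\in R^+}\alpha$. Fix an inner product on $\fh=\RR\otimes\fh_\ZZ$ invariant under the Weyl group $W_0$. The group
$$W=\{t^\lambda w\ |\ \lambda\in\fh_\ZZ,\ w\in W_0\}$$
acts on $\fh$, and $\bar w$ denotes the linear part of $w\in W$. We use the same letter for $w$ and for a $\sigma$-fixed lift to $G$, with $t^\lambda$ lifted to $\lambda(\epsilon)$.

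The \emph{walls} are the hyperplanes $\langle\alpha,\cdot\rangle=j$ with $\alpha\in R$, $j\in\ZZ$. Let $\ba$ be the dominant alcove with $0$ in its closure, and let $\ell(w)$ be the number of walls between $\ba$ and $w\ba$. Let $I$ be the Iwahori subgroup of $\ba$. For $c\in W$ the group $I_c=cIc^{-1}$ contains the affine root subgroup $u_\alpha(k\epsilon^j)$ exactly when $\alpha<j$ on $c\ba$. Let $V_c$ be the product of the $\ell(c)$ affine root subgroups which lie in $I$ and not in $I_c$. It acts simply transitively on $IcI/I$.

A vector $\chi\in\fh$ \emph{defines} a parabolic subgroup $P=MU$, where the roots of $M$ are those vanishing on $\chi$ and the roots of $U$ are those positive on $\chi$. An \emph{$M$-alcove} is a connected component of the complement in $\fh$ of the walls of $M$. Everything we say about $G$ applies to $M$ with its Iwahori subgroup $I_M=I\cap M$, and we indicate this by a subscript.

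\subsection{Newton strata}

A $\sigma$-conjugacy class $b=[g]=\{h^{-1}g\sigma(h)\ |\ h\in G\}$ is determined by its Kottwitz point $\kappa(b)$ and its dominant Newton point $\nu_b$ \cite{Ko1}. Write $b'\le b$ if $\kappa(b')=\kappa(b)$ and $\nu_b-\nu_{b'}$ is a nonnegative combination of simple coroots. With $\dft(b)$ the defect, put
$$d(b)=\langle\rho,\nu_b\rangle-\tfrac12\dft(b).$$
For $w\in W$ define $\nu(w)$ by $w^m=t^{m\nu(w)}$, where $\bar w^m=1$. Then $\nu_{[w]}$ is the dominant conjugate of $\nu(w)$, and $\ell(w)\ge\langle2\rho,\nu_{[w]}\rangle$. The element $w$ is \emph{straight} if equality holds, or equivalently if $\ell(w^m)=m\ell(w)$ for all $m>0$. We use the following results.

\begin{enumerate}
\item[(N1)] Every class contains a straight element. If $z$ is straight then $IzI\subseteq[z]$, and for $g\in[z]$ the variety $\{hI\ |\ h^{-1}g\sigma(h)\in IzI\}$ has dimension $0$ \cite[Thms.\ 3.5, 3.7, 4.8]{He1}. Also $\dft([z])$ is the codimension of the fixed space $\fh^{\bar z}$ \cite[\S1.9]{Ko2}.

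\item[(N2)] A bounded subset of $G$ meets finitely many classes. On it, the class of an element depends only on its coset modulo a fixed congruence subgroup of $I$, and its elements of class $b$ are $\sigma$-conjugate to a given representative of $b$ by elements of a bounded set (\cite{RZ}, \cite{HV}; see \cite[\S3.1]{MV}). The condition $[g]\le b$ is closed. If $x\in W_0t^\mu W_0$ with $\mu$ dominant and $b$ meets $IxI$, then $b\le[t^\mu]$ \cite{RR}.

\item[(N3)] Fix $\mu\in\fh_\ZZ$. For classes with $\kappa(b)=\kappa([t^\mu])$ write $\nu_b-\mu=\sum_jr_j(b)\alpha_j^\vee$, and call $j$ a \emph{break} of $b$ if $\langle\alpha_j,\nu_b\rangle>0$. Then $r_j(b)\in\ZZ$ at the breaks of $b$, and $b_1\le b$ if and only if $r_j(b_1)\le r_j(b)$ at all breaks of $b_1$. Moreover $\sum_j\lfloor r_j(b)\rfloor=d(b)-\langle\rho,\mu\rangle$ (\cite{Ch}, \cite[Thm.\ 1.9.2]{Ko2}). In particular $d$ is strictly increasing.

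\item[(N4)] (Purity, \cite[Thm.\ 1]{Vi}.) Consider a family of elements of $G$ over an irreducible variety, with generic class $b_1$. If $j$ is a break of $b_1$, the locus where $r_j<r_j(b_1)$ is empty or of pure codimension one.
\end{enumerate}

A \emph{word} is a sequence $\vec x=(x_1,\ldots,x_n)$ of simple affine reflections and elements of length zero, and $\ell(\vec x)$ is the number of simple reflections in it. Let
$$S(\vec x)=Ix_1I\times\cdots\times Ix_nI,
\qquad
\cN_b(\vec x)=\{g_\bullet\in S(\vec x)\ |\ g\in b\},\quad\hbox{where $g=g_1\cdots g_n$.}$$
The group $I$ acts by $i\cdot g_\bullet=(ig_1,g_2,\ldots,g_n\sigma(i)^{-1})$ and preserves the strata. We use the Zariski topology. A subset is \emph{admissible} if it is stable under right multiplication of each factor by some congruence subgroup, and its codimension is computed in the corresponding quotient variety. The strata are admissible by (N2). If $\vec x$ is a reduced word for $x$, the product map $S(\vec x)\to IxI$ is a trivial bundle with fibre $I^{n-1}$. So components, codimensions and closures are the same for $\cN_b(\vec x)$ and for $\cN_b(x)=IxI\cap b$, and we pass freely between the two.

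The \emph{score} of an irreducible admissible subset $Z\subseteq\cN_b(\vec x)$ is
\begin{equation}\label{score}
\sco(Z)=\ell(\vec x)-2\codim Z-2d(b).
\end{equation}

\begin{lem}\label{purity}
Let $Y\subseteq S(\vec x)$ be closed, irreducible and admissible, with generic class $b_1$, and let $b\le b_1$. Every irreducible component of $Y_{\le b}=\{g_\bullet\in Y\ |\ [g]\le b\}$ has codimension at most $d(b_1)-d(b)$ in $Y$.
\end{lem}
\begin{proof}
Drop the assumption $b\le b_1$. We prove the bound $\delta(Y)=\sum_j\max(0,\lfloor r_j(b_1)\rfloor-\lfloor r_j(b)\rfloor)$ by induction on $\delta(Y)$. If $b_1\le b$ there is nothing to prove. Otherwise $r_j(b_1)>r_j(b)$ at some break $j$ of $b_1$. By (N4), each component of $Y_{\le b}$ lies in an irreducible divisor $Y'$ of $Y$ on which $r_j<r_j(b_1)$. Since $r_j(b_1)$ is an integer, $\delta(Y')\le\delta(Y)-1$. This proves the bound, and for $b\le b_1$ we have $\delta(Y)=d(b_1)-d(b)$ by (N3).
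\end{proof}

\subsection{Alcove walks}

An \emph{alcove walk} of type $\vec x$ is a sequence $p=(v_0,\ldots,v_n)$ in $W$ with $v_0=1$ such that, for each $j$, either $v_j=v_{j-1}x_j$, or $x_j$ is a simple reflection and $v_j=v_{j-1}$. When $x_j$ is a simple reflection, the $j$th step \emph{crosses} or \emph{folds at} the wall between $v_{j-1}\ba$ and $v_{j-1}x_j\ba$. Let $f(p)$ be the number of folds.

An \emph{orientation} chooses a positive side of each wall. A crossing is positive or negative according to the side on which it ends, and $p$ is \emph{positively folded} if every fold stays on the positive side. Let $\hgt(v)$ be the number of positive crossings minus the number of negative crossings in any walk from $1$ to $v$.

The \emph{gallery} of $g_\bullet\in S(\vec x)$ is the sequence of points $w_j=g_1\cdots g_jI$ of $G/I$. The galleries form an affine space $\cG(\vec x)$ of dimension $\ell(\vec x)$. Fix $c\in W$ and orient the walls so that $c\ba$ is always on the negative side. Suppose that $w_{j-1}\in I_cvI/I$ and that $x_j=s$ is a simple reflection. The possible $w_j$ form an affine line. If $v\ba$ is on the negative side of the wall, the whole line lies in $I_cvsI/I$. Otherwise one point lies in $I_cvsI/I$ and the others lie in $I_cvI/I$. This resembles the two-term rule of \cite{RY}, and induction on $n$ gives (compare \cite{GL}, \cite{PRS})
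\begin{equation}\label{cells}
\cG(\vec x)=\bigsqcup_p\cG_p,\qquad
\cG_p\ \hbox{irreducible},\qquad
\dim\cG_p=\tfrac12\big(\ell(\vec x)+f(p)+\hgt(v_n)\big).
\end{equation}
Here $p$ runs over the positively folded walks of type $\vec x$, and $\cG_p$ consists of the galleries with $w_j\in I_cv_jI/I$ for all $j$. Its dimension is the number of folds and positive crossings.

A \emph{frame} is a triple $(P,A,z)$, where $P=MU$ is defined by a vector $\chi$, $A$ is an $M$-alcove, and $z\in W_M$ satisfies $zA=A$. Its \emph{class} is $[z]$. A frame orients the walls. A wall of $M$ has $A$ on its negative side, and a wall belonging to a root of $U$ is positive on the side where that root is larger. This orientation is $z$-invariant, and $\hgt(z)$ is the sum of $\langle\alpha,\nu(z)\rangle$ over the roots $\alpha$ of $U$. Let $I_A$ be the Iwahori subgroup of $M$ attached to $A$, and put
$$J=I_AU,\qquad\hbox{so that}\qquad zJz^{-1}=J\quad\hbox{and}\quad G=\bigsqcup_{w\in W}JwI.$$

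By averaging $e_0,ze_0,z^2e_0,\ldots$ for some $e_0\in A$, choose $e\in A$ with $ze=e+\nu(z)$. For large generic $\Lambda$ the point $e-\Lambda\chi$ lies in an alcove $c\ba\subseteq A$, and we call $c$ a \emph{far centre}. The powers of $z$ move this point along a line, so $c^{-1}zc$ is straight. As $\Lambda\to\infty$ the groups $J\cap I_c$ exhaust $J$, and the orientation defined by $c$ agrees with that of the frame on any given finite set of walls. Hence \eqref{cells} holds for the orientation of the frame, with $J$ in place of $I_c$. Also $Jz\subseteq[z]$, and $\dft([z])=\codim\fh^{\bar z}$ by (N1).

A frame is \emph{dominant} if the roots of $U$ are nonnegative on $\nu(z)$, so that $\hgt(z)=\langle2\rho,\nu_{[z]}\rangle$. It is \emph{elliptic} if the roots of $M$ vanish on $\fh^{\bar z}$. Every class has an elliptic dominant frame. Indeed, take $z$ straight and $\chi$ a generic point of $\fh^{\bar z}$ close to $\nu(z)$. No wall parallel to $\nu(z)$ separates $\ba$ from $z\ba$, so $z$ preserves the $M$-alcove containing $\ba$.

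For a set $D$ of galleries ending in $JzI/I$ let
$$Y_D=\{g_\bullet\in S(\vec x)\ |\ \hbox{the gallery of $g_\bullet$ is in $D$ and $g\in Jz$}\}.$$
A product of affine root subgroups of $J$ acts simply transitively on $JzI/I$. So $Y_D\to D$ is a trivial bundle with fibre $I^{n-1}\times(I\cap J)$, and for two such sets
\begin{equation}\label{bundle}
D\subseteq\overline{D'}\qquad\hbox{implies}\qquad Y_D\subseteq\overline{Y_{D'}}.
\end{equation}
A \emph{closed walk} in the frame is a positively folded walk with $v_n=z$. For a closed walk $p$ put
$$Y_p=Y_{\cG_p},\qquad \cC_p=\overline{I\cdot Y_p},\qquad \sco(p)=f(p)+\dft([z]).$$

\begin{thm}\label{expansion}
Let $\vec x$ be a word and let $b$ be a class.
\begin{enumerate}
\item[(a)] If $p$ is a closed walk of type $\vec x$ in a frame of class $b$, then $I\cdot Y_p$ lies in an irreducible admissible subset of $\cN_b(\vec x)$ of score $\sco(p)$.
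\item[(b)] Fix a frame of class $b$. For every irreducible component $Z$ of $\cN_b(\vec x)$ there is a closed walk $p$, in a $W$-conjugate of this frame, with $\overline Z=\cC_p$ and $\sco(Z)=\sco(p)$. For reduced words of a given element $x$, the conjugate frame can be chosen before the word.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Choose a far centre $c$ so far that $\cG_p$ is also the cell of $p$ for $I_c$, and that $g\in I_cz$ for all $g_\bullet\in Y_p$. This is possible because these $g$ form a bounded set. Put $z'=c^{-1}zc$ and $c'=z^{-1}c$, and let
$$Y'=\{g_\bullet\ |\ \hbox{the gallery of $g_\bullet$ is in $\cG_p$ and $g\in I_cz(I\cap I_c)$}\}\supseteq Y_p.$$
This set is admissible, is stable under the action of $I\cap I_c$, and has $c^{-1}gc\in Iz'I$. So $I\cdot Y'=V_c\cdot Y'$ lies in $\cN_b(\vec x)$.

The set $Y'$ is a bundle over $\cG_p$ with fibre $I^{n-1}\times(I\cap I_{c'})(I\cap I_c)$, so it is irreducible. The codimension of $(I\cap I_{c'})(I\cap I_c)$ in $I$ is the number of walls separating $\ba$ from both $c\ba$ and $c'\ba$. This number is $\frac12(\ell(c)+\ell(c')-\ell(z'))$. Since $\hgt(z)=\ell(c')-\ell(c)$, formula \eqref{cells} gives
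$$\codim Y'=\tfrac12\big(\ell(\vec x)-f(p)-\ell(z')\big)+\ell(c).$$
The map $V_c\times Y'\to S(\vec x)$ has finite fibres. Indeed, if $\tilde g=ug\sigma(u)^{-1}$ with $u\in V_c$, then $h=uc$ satisfies $h^{-1}\tilde g\sigma(h)\in Iz'I$, and by (N1) only finitely many points $hI$ of $IcI/I$ do so. Hence $V_c\cdot Y'$ has codimension $\frac12(\ell(\vec x)-f(p)-\ell(z'))$. As $\ell(z')=\langle2\rho,\nu_b\rangle$, its score is $f(p)+\dft(b)$.

(b) Let $(P,A,z)$ be the given frame. By (N2), each $g_\bullet\in\cN_b(\vec x)$ has $g=h^{-1}z\sigma(h)$ with $h$ in a fixed bounded set. Write $h=jwi$ with $j\in J$, $i\in I$ and $w$ in a finite subset of $W$. Then $ig\sigma(i)^{-1}\in w^{-1}Jzw$. So finitely many conjugate frames suffice to cover the stratum, independently of the reduced word if $\vec x$ is reduced, and the stratum is a finite union of sets $I\cdot Y_p$. Thus $Z\subseteq\cC_p$ for some $p$. Since $Z$ is a component, $\overline Z$ equals the closure of the set found in (a).
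\end{proof}

Finally, the \emph{rotation}
\begin{equation}\label{rotation}
S(x_1,\ldots,x_n)\longrightarrow S(x_2,\ldots,x_n,x_1),\qquad
g_\bullet\longmapsto(g_2,\ldots,g_n,\sigma(g_1)),
\end{equation}
is a homeomorphism preserving classes and codimensions. If $p$ is a closed walk then
$$p'=(v_1^{-1}v_1,\ \ldots,\ v_1^{-1}v_n,\ v_1^{-1}zv_1)$$
is a closed walk with the same score, in the frame conjugated by $v_1^{-1}$. Rotation maps $\cC_p$ into $\cC_{p'}$. To see this, replace $(g_1,g_2)$ by $(g_1i,i^{-1}g_2)$ so that $g_1\in Jv_1$, and note that the new product $g_1^{-1}g\sigma(g_1)$ lies in $v_1^{-1}Jzv_1$. If $\cC_p$ is the closure of a component, its image is therefore equal to $\cC_{p'}$.

\section{Closures of Newton strata}

In this section we use Theorem \ref{expansion} to deform components to larger Newton points (Theorem \ref{raising}) and to determine closures (Theorem \ref{closure}).

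Say that an irreducible component $Z$ of $\cN_b(\vec x)$ \emph{can be raised} if there are a class $b^+\ne b$ and an irreducible admissible subset $Z^+\subseteq\cN_{b^+}(\vec x)$ with
$$Z\subseteq\overline{Z^+}\qquad\hbox{and}\qquad\sco(Z^+)\ge\sco(Z).$$
Then $b^+>b$, and we may enlarge $Z^+$ to a component. The property is unchanged by rotation.

\begin{prop}\label{descent}
Let $Z$ be a component of $\cN_b(\vec x)$, with $\overline Z=\cC_p$ and $\sco(Z)=\sco(p)$ for a closed walk $p$ in a frame $(P,A,z)$. Let $Q=LU_Q$ be a parabolic subgroup containing $P$, with $L\supseteq M$. Let $y\in W_L$ be such that the generic gallery of $\cG_p$ ends in $U_QI_LyI/I$. If every component of the Newton stratum of $z$ in $I_LyI_L$ can be raised, then $Z$ can be raised.
\end{prop}
\begin{proof}
Fix a reduced word $\vec y$ for $y$ in $W_L$. Identify its galleries with the points of $I_LyI_L/I_L$, hence with the elements of $V_y\subseteq I_L$. Let $F$ be an irreducible component of the variety of galleries of type $\vec x$ which end in $U_QyI/I$. The map $V_y\times F\to\cG(\vec x)$ is injective. As $F$ varies, its images cover the galleries ending in $U_QI_LyI/I$.

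Let $p_1$ be a closed walk of type $\vec y$ in a frame $(P_1,A_1,z_1)$ of $L$. Then $(P_1U_Q,A_1,z_1)$ is a frame of $G$, with group $J_1$ say. The set $D(p_1)=\cG_{p_1}F$ is irreducible, and its galleries end in $J_1z_1I/I$. The difference $\hgt(z_1)-\hgt_L(z_1)$ is the sum of $\langle\alpha,z_1(0)\rangle$ over the roots $\alpha$ of $U_Q$. It is unchanged if $z_1$ is replaced by $y$, because $z_1(0)-y(0)$ lies in the coroot lattice of $L$. By \eqref{cells} for $L$,
\begin{equation}\label{gamma}
2\dim D(p_1)-\hgt(z_1)-\ell(\vec x)=f(p_1)+\gamma,
\end{equation}
where $\gamma$ depends on $F$ but not on $p_1$ or its frame.

Since $\cG_p$ is irreducible, we can choose $F$, and $p_1$ in the frame $(P\cap L,A,z)$, so that $\cG_p\subseteq\overline{D(p_1)}$. Then $f(p)\le f(p_1)+\gamma$ by \eqref{cells} and \eqref{gamma}. By Theorem \ref{expansion} for $L$ and the hypothesis, there is a closed walk $p_2$ of type $\vec y$, whose class in $L$ is strictly larger, with
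$$\cC_{p_1}\subseteq\cC_{p_2}\qquad\hbox{and}\qquad\sco(p_2)\ge\sco(p_1).$$
Let $p^+$ be the walk of the generic gallery of $D(p_2)$. It is a closed walk for $G$, and $f(p^+)\ge f(p_2)+\gamma$. Defects are the same in $L$ and in $G$, so $\sco(p^+)\ge\sco(p)$. The Newton point of $p^+$ has strictly larger norm than $\nu_b$, so its class is not $b$.

It remains to show that $\cC_p\subseteq\cC_{p^+}$. Let $\Phi$ be the set of $g_\bullet$ with gallery in $F$ and $g\in U_Qy$. Define
$$\Psi\colon I_LyI_L\times\Phi\to S(\vec x),\qquad
\Psi(uyi,g_\bullet)=(ug_1,g_2,\ldots,g_ni)\qquad(u\in V_y,\ i\in I_L).$$
The connected group $I_L\cap yI_Ly^{-1}$ preserves $F$. So the image $\Sigma$ of $\Psi$ is stable under multiplication by $I_L$ on both sides. For $B\subseteq I_LyI_L$, the set $\Psi(B\times\Phi)$ consists of the $g_\bullet\in\Sigma$ such that the image of $g\in Q$ in $L$ lies in $B$. In particular $\Psi(Y_{p_i}\times\Phi)=Y_{D(p_i)}$ for $i=1,2$, and $\Psi((I_L\cdot Y_{p_2})\times\Phi)=I_L\cdot Y_{D(p_2)}$. By \eqref{bundle} and the continuity of $\Psi$,
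$$Y_p\subseteq\overline{Y_{D(p_1)}}\subseteq\overline{I_L\cdot Y_{D(p_2)}}\subseteq\cC_{p^+}.$$
Theorem \ref{expansion}(a), applied to $p^+$, now provides $Z^+$.
\end{proof}

The first deformation creates a fold.

\begin{lem}\label{superbasic}
Let $z\in W$ have length zero, and suppose that all roots vanish on $\fh^{\bar z}$. Let $y\in W$.
\begin{enumerate}
\item[(a)] If $IyI$ meets $cIzc^{-1}$ for some $c$ with $\ell(c)>0$, then $\ell(y)>0$.
\item[(b)] If $\ell(y)>0$, every component of $\cN_{[z]}(y)$ can be raised.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that, for each simple reflection $s$, the element $zs$ is straight and $d([zs])=d([z])+1$. Let $\alpha$ be the root of $s$. Since $\alpha^\vee$ is orthogonal to $\fh^{\bar z}$, there is $\eta$ in the span of the coroots with $\bar z^{-1}\eta=\eta-\alpha^\vee$. Comparing norms gives $\langle\alpha,\eta\rangle=1$, so $\bar z\bar s$ fixes $\eta$, and $\fh^{\bar z\bar s}=\fh^{\bar z}\oplus\RR\eta$.

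Choose $e\in\ba$ with $ze=e+\nu(z)$, and write $se=e+r\alpha^\vee$ with $r\ne0$. As $\nu(z)$ is central,
$$(\nu(zs),\eta)=(zse-e,\eta)=r(\bar z\alpha^\vee,\eta)=-r(\alpha^\vee,\eta)\ne0.$$
So $\langle2\rho,\nu_{[zs]}\rangle$ is positive. It is an integer by (N1), and it is at most $\ell(zs)=1$. Thus $zs$ is straight, its defect is $\dft([z])-1$, and the claim follows.

Now let $g\in IyI\cap cIzc^{-1}$ with $\ell(c)>0$, and choose $s$ with $\ell(cs)<\ell(c)$. The wall between $c\ba$ and $cs\ba$ gives an affine root subgroup of $I$ whose elements $u\ne1$ satisfy $c^{-1}uc\in IsI$. For these $u$ we have $gu\in IyI\cap cIzsIc^{-1}$. Therefore $g\in\overline{\cN_{[zs]}(y)}$. In particular $IyI$ meets two classes, which proves (a).

Every element of $\cN_{[z]}(y)$ is $\sigma$-conjugate under $I$ to an element of some $cIzc^{-1}$, and $\ell(y)>0$ forces $\ell(c)>0$. So a component $Z$ lies in the closure of a component $Z^+$ of some $\cN_{[zs]}(y)$. Then $\codim Z^+\le\codim Z-1$, and $\sco(Z^+)\ge\sco(Z)$ by \eqref{score}.
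\end{proof}

Call a closed walk \emph{rigid} if all its alcoves lie in $A$. A rigid walk crosses no wall of $M$. It does not fold at one either, since $A$ is on the negative side of these walls.

\begin{prop}\label{nonrigid}
Let $Z$ and $p$ be as in Proposition \ref{descent}. If the frame is elliptic and $p$ is not rigid, then $Z$ can be raised.
\end{prop}
\begin{proof}
After rotating we may assume that $\ba\not\subseteq A$. Then $I_A=cI_Mc^{-1}$ with $c\in W_M$ and $\ell_M(c)>0$. Apply Proposition \ref{descent} with $Q=P$. The double coset $I_MyI_M$ meets $I_Az=cI_M(c^{-1}zc)c^{-1}$. So Lemma \ref{superbasic}, applied to $M$ and $c^{-1}zc$, verifies the hypothesis.
\end{proof}

Let $\vec x$ be a reduced word for $x$, let $\fC$ be the Weyl chamber containing $x\ba$, and let $p$ be a rigid closed walk. If $x_j$ is a simple reflection, let $\beta_j$ be the root of the wall crossed at the $j$th step of the unfolded walk, signed so that it increases along the step. All $\beta_j$ are positive on $\fC$. Write
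$$v_j=u_jx_1\cdots x_j\qquad\hbox{and}\qquad\chi_j=\bar u_j^{-1}\chi,$$
where $\chi$ defines $P$. The $j$th step of $p$ is a positive crossing if $\langle\beta_j,\chi_{j-1}\rangle>0$. Otherwise $\langle\beta_j,\chi_{j-1}\rangle<0$, and the step is a negative crossing or a fold. At a fold $\chi_j=s_{\beta_j}\chi_{j-1}$, and at all other steps $\chi_j=\chi_{j-1}$. So each fold lowers the number of roots which are positive on $\fC$ and negative on $\chi_j$. This has three consequences.
\begin{equation}\label{monotone}
\begin{array}{l}
\hbox{(a) $f(p)\le N$.}\\
\hbox{(b) If $\chi_j\in-\overline\fC$, there is no fold among the first $j$ steps.}\\
\hbox{(c) If $\chi_j\in\overline\fC$, all later steps at walls are positive crossings.}
\end{array}
\end{equation}
If the frame is dominant and of class $b$, the number of negative crossings of $p$ is
\begin{equation}\label{negative}
\tfrac12\big(\ell(x)-\langle2\rho,\nu_b\rangle-f(p)\big).
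\end{equation}

The second deformation moves all the folds to the beginning of the walk. From now on, \emph{bounded} and \emph{large}, when applied to numbers, refer to constants depending only on $R$.

\begin{prop}\label{corner}
There is a constant $C_1$, depending only on $R$, with the following property. Suppose that $b$ has an elliptic dominant frame in which $P$ is a maximal proper parabolic subgroup, and that $\ell(x)-\langle2\rho,\nu_b\rangle\ge C_1$. Then every component $Z$ of $\cN_b(x)$ can be raised.
\end{prop}
\begin{proof}
\emph{Step 1: the word.} Choose a conjugate frame $(P,A,z)$ for $Z$ as in Theorem \ref{expansion}(b). Let $\omega$ be the primitive vector of the coroot lattice which defines $P$, and take $\chi=\omega$. Let $\varpi_1,\ldots,\varpi_r$ be the primitive vectors of the coroot lattice on the edges of $\fC$.

Subtracting the $\varpi_i$ from $x\ba$ for as long as it stays in $\fC$ gives $x=t^\lambda x_0$, where $\lambda$ is a sum of vectors $\varpi_i$, the lengths add, and $\ell(x_0)$ is bounded. So $x$ has a reduced word consisting of a word $\vec x_0$ for $x_0$ followed by \emph{blocks}, in any order we like. A block of type $i$ is a fixed reduced word for $t^{\bar x_0^{-1}\varpi_i}$, and it translates the unfolded walk by $\varpi_i$. If $-\omega=\varpi_i$ for some $i$, put the blocks of that type last. Let $p$ be a closed walk of this type with $\overline Z=\cC_p$. By Proposition \ref{nonrigid} we may assume that $p$ is rigid.

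\emph{Step 2: the shape of $p$.} A block of type $i$ without folds translates the walk by $\bar u_j\varpi_i$. This translation preserves $A$, so it is $\pm\omega$, that is, $\chi_j=\pm\varpi_i$. Call the block \emph{ascending} or \emph{descending} accordingly. An ascending block has only positive crossings, and a descending block has only negative crossings. At most $N$ blocks contain folds. So, by \eqref{negative}, the number $n_1$ of descending blocks is large if $C_1$ is.

By \eqref{monotone}(b) the descending blocks come before the first fold. Hence $\omega=-\varpi_i$, where $i$ is their type. A block of another type $i'$ would also come before the first fold, and would give $\varpi_{i'}=\pm\varpi_i$, which is impossible. So all blocks have type $i$. By \eqref{monotone} the walk consists of
\begin{itemize}
\item the word $\vec x_0$ and $n_1$ descending blocks, with only negative crossings,
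\item then $m\le N$ blocks containing folds,
\item then $n_2$ ascending blocks.
\end{itemize}
Since $\hgt(z)\ge0$, the number $n_2$ is large too. Now $\bar z=\bar u_n\bar x$ fixes $\omega$, so $\bar x_0\omega=\chi_n=-\omega$. Thus each block is a reduced word $\vec t$ for $t^\omega$, and $\vec x=(\vec x_0,\vec t^{\;n_1+m+n_2})$.

\emph{Step 3: the set $Z^+$.} Let $\vec x'=(\vec x_0,\vec t^{\;m})$, a reduced word for an element $x'$ of bounded length. Deleting the ascending and descending blocks from $p$ gives a positively folded walk $p'=(v'_j)$ of type $\vec x'$. It stays in $A$, has $f(p)$ folds, and ends at $t^{n_1\omega}zt^{-n_2\omega}$.

Choose a bounded integer $a$ so large that, for $c=t^{-a\omega}$, every root of $U$ is smaller by more than $2$ on $c\ba$ than on any alcove of $p'$. Then $p'$ is positively folded for the centre $c$. We take $C_1$ so large that $a\le n_2$ and $m\le n_1$.

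Rotate $\vec x$ into the word $(\vec t^{\;n_1+n_2},\vec x')$. Let $p''$ be the walk of this type which has no folds in the first part and then follows $t^{(n_1+n_2)\omega}p'$. It is positively folded for the centre $1$, and it ends at
$$z^+=t^{2n_1\omega}z.$$
The alcove $z^+\ba$ is separated from $\ba$ only by walls of $U$, and lies on their positive sides. So $\ell(z^+)=\hgt(z^+)=\langle2\rho,\nu_{[z^+]}\rangle$, and $z^+$ is straight. Its class differs from $b$ and has the same defect.

Let $Z^+$ be the set of points of $S(\vec x)$ whose rotation has its gallery in the cell $\cG_{p''}$ for the centre $1$. This is an irreducible admissible subset of $\cN_{[z^+]}(\vec x)$. By \eqref{cells} it has codimension $\frac12(\ell(x)-f(p)-\ell(z^+))$. Hence $\sco(Z^+)=f(p)+\dft(b)=\sco(Z)$.

\emph{Step 4: the degeneration.} Let $g_\bullet\in Y_p$. A negative crossing leaves only one choice for the next point of a gallery. As $m\le n_1$, the part of type $\vec x'$ of the gallery of $g_\bullet$ is therefore the standard gallery $(x_1\cdots x_jI)$.

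Let $h$ be the product of the factors of $g_\bullet$ in the last $a$ blocks. These blocks have no folds, so $gh^{-1}\in Jzt^{-a\omega}I$. Since $g\in Jz$, we get $h^{-1}\in Jt^{-a\omega}I\cap It^{-a\omega}I$. The only walk of reduced type $t^{-a\omega}$ which ends at $t^{-a\omega}$ is the unfolded one, and all its crossings are negative. So by \eqref{cells} this intersection is the single coset $t^{-a\omega}I$, and
$$h\in It^{a\omega}=t^{a\omega}I_c.$$

Choose $u\in V_{x'}$ which carries the standard gallery of type $\vec x'$ into the cell $\cG_{p'}$ for the centre $c$. The roots occurring in $V_{x'}$ are all negative on $\fC$. So there is a cocharacter $\psi$ of $T$ such that $u(\xi)=\psi(\xi)u\psi(\xi)^{-1}$ is polynomial in $\xi\in k$, with $u(0)=1$. The cell $\cG_{p'}$ is stable under $T(k)$ and $\sigma$. Hence, for $\xi\ne0$ and $j$ in the range of $\vec x'$,
$$h\,\sigma\big(u(\xi)g_1\cdots g_j\big)\in t^{a\omega}I_cv'_jI=It^{a\omega}v'_jI.$$
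Multiply on the left by the product of the factors in the remaining $n_1+n_2-a$ blocks. By the choice of $a$ the lengths add, so the result lies in $It^{(n_1+n_2)\omega}v'_jI$. This says that $(u(\xi)g_1,g_2,\ldots,g_n)\in Z^+$ for $\xi\neq0$. Letting $\xi\to0$ gives $Y_p\subseteq\overline{Z^+}$. The set $Z^+$ is stable under the action of $I$, because after rotation this action changes no gallery. So $Z\subseteq\overline{Z^+}$.
\end{proof}

\begin{thm}\label{raising}
There is a constant $C_0$, depending only on $R$, such that every irreducible component $Z$ of $\cN_b(x)$ can be raised whenever $\ell(x)-\langle2\rho,\nu_b\rangle>C_0$.
\end{thm}
\begin{proof}
Enlarge $C_1$ so that it works for all Levi subgroups of $G$. Choose a reduced word for $x$, and a closed walk $p$ in an elliptic dominant frame $(P,A,z)$ with $\overline Z=\cC_p$. By Proposition \ref{nonrigid} we may assume that $p$ is rigid.

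By \eqref{negative} the walk has many negative crossings, and it has at most $N+1$ stretches without folds. Each stretch is a minimal walk, so it crosses parallel walls in one direction only. Hence some root of $U$ decreases by a large amount between two alcoves $v_i\ba$ and $v_j\ba$ with $i<j$. The roots of $M$ change by less than $1$. Choose a Borel subgroup containing $T$ and contained in $P$. Then one of its simple roots $\alpha$, not in $M$, also decreases by a large amount.

Let $Q=LU_Q\supseteq P$ be the parabolic subgroup obtained by adjoining $\alpha$ to the simple roots of $M$. All roots of $L\cap U$ decrease by a large amount. After rotating so that $i=0$, we may therefore assume that
\begin{equation}\label{low}
\hgt_L(v_j)\le-C_1,
\end{equation}
where $\hgt_L$ counts only the walls of $L$. Let $y$ be as in Proposition \ref{descent}. We claim that
\begin{equation}\label{ylarge}
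\ell_L(y)\ge\hgt_L(z)-\hgt_L(v_j).
\end{equation}

Let $c$ be a sufficiently far centre, let $K=J\cap I_c$, and let $K_L$ be the image of $K$ in $L$. Take a gallery $w_\bullet\in\cG_p$, and let $K'$ be the stabilizer of $w_j$ in $K$. For $u\in K'$ the gallery $(w_0,\ldots,w_j,uw_{j+1},\ldots,uw_n)$ also lies in $\cG_p$. So the image of $K'w_n$ under $QI/I\to L/I_L$ lies in the closure of $I_LyI_L/I_L$.

The $K_L$-orbit of the image of $w_n$ has dimension $\hgt_L(z)-\hgt_L(c)$, the number of walls of $L$ between $c\ba$ and $z\ba$. In the same way, the image of $K'$ has codimension $\hgt_L(v_j)-\hgt_L(c)$ in $K_L$. The orbits of a subgroup of codimension $e$ have codimension at most $e$ in the orbits of the whole group. This proves \eqref{ylarge}.

The frame $(P\cap L,A,z)$ of $L$ is elliptic and dominant, and $P\cap L$ is maximal in $L$. By \eqref{low} and \eqref{ylarge}, $\ell_L(y)-\langle2\rho_L,\nu(z)\rangle\ge C_1$. Proposition \ref{corner} for $L$ now verifies the hypothesis of Proposition \ref{descent}.
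\end{proof}

\begin{thm}\label{closure}
There is a constant $C$, depending only on $R$, with the following property. Let $x\in W_0t^\mu W_0$ with $\mu$ dominant, and let $b'\le b$ be classes with $\kappa(b)=\kappa([x])$. Write
$$\mu-\nu_b=\sum_jm_j\alpha_j^\vee\qquad\hbox{and}\qquad\mu-\nu_{b'}=\sum_jm'_j\alpha_j^\vee,$$
and assume that $m_j\ge C$ whenever $m_j\ne m'_j$. Then every irreducible component of $\cN_{b'}(x)$ is contained, with codimension $d(b)-d(b')$, in an irreducible component of $\overline{\cN_b(x)}$. In particular, if $m_j\ge C$ for all $j$, then
$$\overline{\cN_b(x)}=\bigcup_{b'\le b}\cN_{b'}(x).$$
\end{thm}
\begin{proof}
Put $C=\frac12(C_0+N)$, and let $Z$ be a component of $\cN_{b'}(x)$. Only finitely many classes meet $IxI$. So repeated use of Theorem \ref{raising} gives a class $b^+\ge b'$ and a component $Z^+$ of $\cN_{b^+}(x)$ with
$$Z\subseteq Y=\overline{Z^+},\qquad\sco(Z^+)\ge\sco(Z),\qquad\ell(x)-\langle2\rho,\nu_{b^+}\rangle\le C_0.$$
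Write $\mu-\nu_{b^+}=\sum_jm_j^+\alpha_j^\vee$. The $m_j^+$ are nonnegative by (N2). Since $\ell(x)\ge\langle2\rho,\mu\rangle-N$, their sum is at most $C$. Also $m_j^+\le m'_j$. So $m_j^+\le m_j$ for all $j$, that is, $b\le b^+$.

Let $Y_1$ be a component of $Y_{\le b}$ containing $Z$, and let $b_1\le b$ be its generic class. An irreducible closed set which contains $Z$, and on which all classes are $\le b'$, has generic class $b'$ and so equals $\overline Z$. Thus $\overline Z$ is a component of $(Y_1)_{\le b'}$. The inequality of scores and two applications of Lemma \ref{purity} give
$$d(b^+)-d(b')\le\codim_Y\overline Z\le\big(d(b^+)-d(b)\big)+\big(d(b_1)-d(b')\big).$$
Hence $d(b_1)\ge d(b)$, so $b_1=b$ and all the inequalities are equalities. Therefore $Y_1\subseteq\overline{\cN_b(x)}$, and $\overline Z$ has codimension $d(b)-d(b')$ in $Y_1$. By Lemma \ref{purity}, $\overline Z$ has at most this codimension in any component of $\overline{\cN_b(x)}$ containing it, so $Y_1$ is such a component.

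For the last statement, the reverse inclusion is part of (N2).
\end{proof}

\begin{remark}
Suppose that $G$ is semisimple and $R$ is irreducible. The inverse of the Cartan matrix has positive entries, so all coefficients of $\mu$ in the simple coroots are at least a fixed positive multiple of $\langle2\rho,\mu\rangle$. Hence, for each class $b$, the formula $\overline{\cN_b(x)}=\bigcup_{b'\le b}\cN_{b'}(x)$ holds for all but finitely many $x$. It suffices that $\ell(x)\ge C'(1+\langle2\rho,\nu_b\rangle)$, with $C'$ depending only on $R$.
\end{remark}

\begin{remark}
A double coset for a parahoric subgroup containing $I$ is a finite union of Iwahori double cosets whose cocharacters $\mu$ differ by bounded amounts. So the closure formula holds at every parahoric level, after $C$ is enlarged.
\end{remark}

\section{Examples}

\subsection{Type $A_1$}

Let $G=SL_2$ and use the root $\alpha$ as coordinate, so that $\ba=(0,1)$. Let $x=(s_0s_1)^ns_0$, so that $x\ba=(2n+1,2n+2)$. In an elliptic frame $P$ is a Borel subgroup and $z$ is a translation. A closed walk must have a fold, so $U$ belongs to the root $-\alpha$.

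For $0\le j\le n$ there is one closed walk $p_j$ in a dominant frame of class $[t^{j\alpha^\vee}]$. It consists of $n-j$ negative crossings, one fold and $n+j$ positive crossings, and it ends at $t^{-j\alpha^\vee}$. All these walks have score $1$. By Theorem \ref{expansion} the stratum of $t^{j\alpha^\vee}$ is irreducible of codimension $n-j$. The deformation in Proposition \ref{corner} moves the fold towards the start of the walk, and so increases $j$. Here $p_n$ gives the open stratum and all scores are equal, so the proof of Theorem \ref{closure} applies with no condition on $b$.

\subsection{Type $A_2$}

This example, which is part of the description of the strata for $SL_3$ in \cite{Be}, shows that the condition on the $m_j$ cannot be dropped. Identify roots with coroots and let $\varphi=\alpha_1+\alpha_2$. Let $x=t^\mu w_0$, where $\mu$ is in the root lattice and $\mu_i=\langle\alpha_i,\mu\rangle\ge4$. Then $\ell(x)=\langle2\rho,\mu\rangle-3$.

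Consider closed walks in dominant frames in which $P$ is a Borel subgroup. They are rigid and end at a translation, so they have one fold or three.

With one fold, the fold is at a wall $\varphi=m$, and $\nu(z)$ is conjugate to $\mu-m\varphi$.

With three folds, $\chi$ is antidominant. Up to interchanging the indices, there are two possibilities for the walls of the unfolded walk at which the folds occur:
$$\begin{array}{lll}
\alpha_1=a,\ \ \varphi=c,\ \ \alpha_2=e,&\hbox{with}&w_0\nu(z)=\mu-c\alpha_1-(a+e)\alpha_2,\\[2pt]
\alpha_1=a,\ \ \alpha_2=e,\ \ \alpha_1=a',&\hbox{with}&w_0\nu(z)=\mu-(e+a')\alpha_1-(a+e)\alpha_2.
\end{array}$$
Here $a,a',e\ge1$, and $c\ge2$ because the first wall crossed is always $\varphi=1$. So the Newton point is at most $\mu-2\varphi$. The value $\mu-2\varphi$ is attained by $(a,c,e)=(1,2,1)$ for a suitable reduced word. The corresponding walk has score $3$, and gives a divisor in $IxI$.

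Now let $b'=[t^{\mu-2\varphi}]$ and $b=[t^{\mu-\varphi-\alpha_1}]$, so that $b'<b$. The class $b$ does not come from a walk with three folds. It does not come from a walk with one fold either, since comparing norms would give $m(\mu_1+\mu_2-m)=2\mu_1+\mu_2-3$, which has no integer solution. By Theorem \ref{expansion},
$$\cN_{b'}(x)\ne\emptyset\qquad\hbox{and}\qquad\cN_b(x)=\emptyset.$$
The two classes differ only in the coefficient of $\alpha_2$, where $m_2=1$.

\end{document}
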